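# Persistence *vs* hierarchy of anisotropies in scalar turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling exponents of the SO(3) sectors of turbulent structure functions are commonly assumed to increase with the angular momentum. We prove that this ordering does not follow from the symmetries of the flow. We construct homogeneous, isotropic, incompressible random flows with Kolmogorov scale invariance in which the even structure functions of a passive scalar, up to any given order and angular momentum, have power-law asymptotics in each sector. The anisotropic exponents can be put in any prescribed order. In the same flows the isotropic sector dominates, and yet anisotropies persist at small scales.

---

Kolmogorov's 1941 picture requires the small scales of turbulence to forget the directions singled out by the forcing. Shear flows [1,2] and passive scalars [3,4] forget them far more slowly than predicted, and some normalized anisotropic moments do not decay at all. The standard tool for quantifying this is the SO(3) decomposition [5,6]. For a scalar field $\theta$ it reads

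$$S_n(\mathbf r)=\langle[\theta(\mathbf x+\mathbf r)-\theta(\mathbf x)]^n\rangle=\sum_{jm}S_n^{jm}(r)\,Y_{jm}(\hat{\mathbf r}).\tag{1}$$

We consider even $n$, for which only even $j$ occur. Each sector is expected to scale as $r^{\xi_n^j}$, and the usual hypothesis is the hierarchy

$$\xi_n^0<\xi_n^2<\xi_n^4<\cdots .\tag{2}$$

Biferale and Vergassola [7] argued that (2) is compatible with persistent anisotropy. They distinguished two observables,

$$\text{(A)}\quad T_n^{jm}=\frac{S_n^{jm}}{S_n^{00}},\qquad\qquad \text{(B)}\quad \hat S_n^{jm}=\frac{S_n^{jm}}{(S_2^{00})^{n/2}}.\tag{3}$$

Under (2) the first vanishes as $r\to0$, while intermittency may make the second diverge. Their evidence was a channel flow simulation at a Reynolds number too low for power laws to appear.

The hierarchy is well supported. It holds exactly at second order for scalar and magnetic fields in the Kraichnan model [6,8]. At higher orders it is found in expansions in the roughness exponent of Gaussian flows [9–11] and in Navier–Stokes simulations [12,13]. Anomalous exponents have recently been proved for steady random flows with a small Hurst exponent [14], for moments averaged over rotations. One part of (2) is automatic: since $S_n\ge0$, we have $|S_n^{jm}|\le\sqrt{2j+1}\,S_n^{00}$, so that $\xi_n^j\ge\xi_n^0$. We know of no isotropic incompressible flow for which the rest of (2) has been shown to fail.

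This note proves the scenario of [7] for a family of flows with Kolmogorov scaling. It also shows that, within this family, the anisotropic sectors can be ordered at will.

The flows consist of instantaneous exchanges of fluid parcels. We borrow this idea from Kerstein [15], who used it on a binary tree; here the exchanges take place in $\mathbb R^3$. Put $z=2/3$. Let $V$ be an open rectangular plate of unit diameter, centred at the origin, with square faces normal to $\mathbf e_3$. An eddy has a position $\mathbf x$, a size $w$, an orientation $O\in SO(3)$ and a displacement $\mathbf u$, with $K=|\mathbf u|/w\in[1,\Lambda]$. Its map $\Phi$ translates the parcel $V_1=\mathbf x+wOV$ by $\mathbf u$, translates the disjoint parcel $V_2=V_1+\mathbf u$ by $-\mathbf u$, and fixes everything else.

This map preserves volume, and a piecewise smooth divergence-free velocity field can produce it. Two slips parallel to faces of the plates bring them side by side, half-turns along concentric rectangles [16] exchange them, and the slips are undone.

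Eddies occur as a Poisson process with rate

$$d\nu=c\,\epsilon\,g(K,\hat{\mathbf u}\cdot O\mathbf e_3)\,\frac{d^3x}{|V_1|}\,\frac{dw}{w}\,dO\,\frac{d^3u}{|\mathbf u|^{3+z}},\qquad g(K,\mu)=\sum_{j=0,2,\dots,J}c_jK^{-\sigma_j}P_j(\mu).\tag{4}$$

Here $dO$ is the normalized Haar measure and $P_j$ are the Legendre polynomials. We set

$$\sigma_0=\epsilon,\qquad c_0=1,\qquad c_j=(-1)^{j/2-1}/J\quad(j\ge2),\qquad \Lambda=e^{1/\epsilon^2}.$$

The numbers $\sigma_2,\dots,\sigma_J>\epsilon$ are free, and $0<g<2$. The flow is stationary, homogeneous, isotropic, mirror symmetric and white in time. Its law is invariant under $\mathbf x\to\lambda\mathbf x$, $t\to\lambda^{2/3}t$. A single particle jumps by $\mathbf u$ at the rate $2c(1-\Lambda^{-\epsilon})\,d^3u/|\mathbf u|^{3+z}$, and we fix $c$ so that its generator is $-(-\Delta)^{z/2}$.

The scalar starts from zero and is driven by a Gaussian force, white in time, with covariance $\chi(\mathbf r)$. The spectrum $\hat\chi$ is a finite measure on $1\le|\mathbf k|\le2$, and it is the only source of anisotropy. Dissipation comes from a diffusivity $\kappa\ge0$ and from the eddies with $w<\eta$, which are replaced by their mean action on the scalar. We study the limit of infinite time and $\eta,\kappa\to0$. The result is the following.

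*Let $N,J\ge2$ be even, and choose any numbers $\sigma_2,\dots,\sigma_J$ in the interval $\left(0,\frac{2}{3(N-1)}\right)$. Take the plate thin enough, and then $\epsilon$ small enough. The limit exists, and for all even $2\le n\le N$ and $0\le j\le J$,*

$$S_n^{jm}(r)=A_n^{jm}\,r^{\xi_n^j}+o(r^{\xi_n^j})\quad(r\to0),\qquad \xi_n^j=\tfrac23+\sigma_j-\epsilon\,b_n^j+O(\epsilon^2),\tag{5}$$

*with $b_n^j>0$. The exponents do not depend on the forcing, and $\xi_2^0=2/3$ exactly. The amplitudes are polynomials in $\hat\chi$. They are nonzero for $\chi=\cos(\mathbf k\cdot\mathbf r)$ with $|\mathbf k|=1$ and $Y_{jm}(\mathbf k)\ne0$, and hence for generic forcing.*

For generic forcing the observables (A) with $j\ge2$ therefore vanish as $r^{\sigma_j+O(\epsilon)}$. The observables (B) diverge for $4\le n\le N$ in all these sectors, since $\xi_n^j<8/9<n/3$. Increasing values of $\sigma_j$ give the scenario of [7], and any other ordering is equally possible. For example, $N=J=6$ and $(\sigma_2,\sigma_4,\sigma_6)=(0.12,\,0.08,\,0.04)$ give

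$$\xi_n^0<\xi_n^6<\xi_n^4<\xi_n^2,\qquad n=2,4,6.$$

The mechanism is simple. A displaced parcel differs from its new surroundings by the scalar increment across $\mathbf u$. An increment over the distance $Kw$ along $\hat{\mathbf u}$ thus becomes an increment over the distance $w$, mainly along the normal to the plate. Sector $j$ is transmitted by the $j$-th Legendre component of the correlation between these two directions, and isotropy does not order those components. The proof isolates this process and bounds all the others.

**We begin with the equations for the correlations.** For a signed measure $\rho$ of zero total mass, let $\|\rho\|_\alpha$ be the supremum of $\int f\,d\rho$ over functions with $|f(\mathbf x)-f(\mathbf y)|\le|\mathbf x-\mathbf y|^\alpha$. By the Kantorovich–Rubinstein theorem [17], $\rho$ is a superposition of dipoles $\delta_{\mathbf x}-\delta_{\mathbf y}$ whose norms $|\mathbf x-\mathbf y|^\alpha$ add up to $\|\rho\|_\alpha$. Linear estimates therefore need only be checked on dipoles.

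The correlations define translation-invariant multilinear forms

$$F_n(\rho_1,\dots,\rho_n)=\Big\langle\prod_i\int\theta\,d\rho_i\Big\rangle .$$

We write $\|F\|_\alpha$ for the best constant in $|F|\le\|F\|_\alpha\prod_i\|\rho_i\|_\alpha$. Throughout we assume

$$0<(n-1)\alpha<z,\tag{6}$$

and $C$ denotes constants independent of $\epsilon$.

Let $\rho^t$ be $\rho$ convolved with the one-particle propagator, and put $D\rho=\Phi_*\rho-\rho$. An eddy replaces each argument $\rho_i$ by $\rho_i+D\rho_i$. The terms linear in $D$ add up to independent motions of the particles. Expanding around these motions, as in [18], Duhamel's formula gives

$$F_n=\mathcal MF_n+H_n,\tag{7}$$

where

$$\mathcal MF=\sum_{I\subset\{1,\dots,n\},\ |I|\ge2}\int_0^\infty\! dt\int d\nu\;F\big(\{D\rho_i^t\}_{i\in I},\{\rho_i^t\}_{i\notin I}\big),$$

$$H_n=\sum_{i<i'}\int_0^\infty\! dt\;\chi(\rho_i^t,\rho_{i'}^t)\,F_{n-2}\big(\{\rho_l^t\}_{l\ne i,i'}\big).$$

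Here $F_0=1$ and $\chi(\rho,\rho')=\iint\chi(\mathbf x-\mathbf y)\,\rho(d\mathbf x)\rho'(d\mathbf y)$.

Before the limit is taken, (7) holds with three changes: the total time is bounded, $w\ge\eta$, and $\rho^t$ is also averaged over Brownian translations. Eddies with $w\ge\eta$ hit a given point at a finite rate, so the iteration of that equation converges to the true correlation. None of these changes affects the bounds below.

**All the bounds follow from one estimate.** At fixed $t,w,O$, define

$$a(\mathbf x)=w^{-\alpha}\sup_f\int_{V_1}f\,d\rho^t,$$

where $f$ has Hölder constant at most one and $|f|\le w^\alpha$ on $V_1$. Let $\|a\|_p$ be the $L^p$ norm for the measure $d^3x/|V_1|$. For a dipole of length $r$,

$$\|a\|_\infty\le C\min\Big(1,\frac{\min(w,r)}{t^{1/z}}\Big),\qquad \|a\|_1\le C\min(1,r/w)^\alpha.\tag{8}$$

The first bound follows from $a\le|\rho^t|(V_1)$, because the propagator is a stable density of width $t^{1/z}$, with bounded one-dimensional marginals and an integrable gradient. For the second it suffices to take $t=0$, since $\rho^t$ is an average of translates of $\rho$. If $r\le w$, then $a\le(r/w)^\alpha$ when $V_1$ contains both points, and $V_1$ contains exactly one point for a set of positions of measure at most $Cr/w$. If $r>w$, then $\|a\|_1\le2$.

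Now let $2\le q\le n$, $0\le\vartheta\le1/4$ and $p=q/(1+\vartheta)$. We have $\|a\|_p^q\le\|a\|_1^{1+\vartheta}\|a\|_\infty^{q-1-\vartheta}$. Since $q-1-\vartheta\ge3/4>z$, the time integral of the last factor is at most $C\min(w,r)^z$. Hence

$$\int dO\int_0^\infty\frac{dw}{w}\,w^{q\alpha-z}\int_0^\infty dt\,\|a\|_p^q\le C\,\|\rho\|_\alpha^q .\tag{9}$$

The integral over $w>r$ converges by (6). Minkowski's inequality extends (9) from dipoles to every $\rho$.

**Next we isolate the transfer process.** Moving the mass of each parcel to its centre gives

$$D\rho^t=\big[\rho^t(V_1)-\rho^t(V_2)\big](\delta_{\mathbf x+\mathbf u}-\delta_{\mathbf x})+\rho',\tag{10}$$

with

$$|\rho^t(V_1)|\le a(\mathbf x),\qquad |\rho^t(V_2)|\le a(\mathbf x+\mathbf u),\qquad \|\rho'\|_\alpha\le2w^\alpha[a(\mathbf x)+a(\mathbf x+\mathbf u)].$$

The long dipole in (10) has norm $(Kw)^\alpha$. Insert (10) into $\mathcal M$, use $\|\rho^t\|_\alpha\le\|\rho\|_\alpha$ for the arguments outside $I$, and write $d^3u/|\mathbf u|^{3+z}=(Kw)^{-z}\,d\hat{\mathbf u}\,dK/K$. By Hölder's inequality and (9) with $q=|I|$ and $\vartheta=0$, every term with at most $n-1$ long dipoles has operator norm at most

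$$C\epsilon\int_1^\infty K^{(n-1)\alpha-z}\,\frac{dK}{K}\le C\epsilon .$$

The term with $n$ long dipoles has the integrand

$$\prod_i\big[\rho_i^t(V_1)-\rho_i^t(V_2)\big]\;(\mathcal EF)(\mathbf u),\qquad (\mathcal EF)(\mathbf u)=F(\delta_{\mathbf u}-\delta_0,\dots,\delta_{\mathbf u}-\delta_0).$$

Note that $\mathcal EF_n=S_n$. Expand the product, and consider a mixed term with $l$ factors on $V_1$ and $n-l$ on $V_2$, where $0<l<n$. In units where $w=1$, its integral over $\mathbf x$ and $\mathbf u$ is bounded by a convolution with the kernel $|\mathbf u|^{n\alpha-z-3}$, restricted to $|\mathbf u|\ge1$.

Take $\vartheta=1/(2n)$ and $p=n/(1+\vartheta)$, so that $p\ge n-1$. The kernel belongs to $L^{1/(1-\vartheta)}$, because $n\alpha-z<z/(n-1)<3\vartheta$. Young's inequality, with exponents $p/l$, $p/(n-l)$ and $1/(1-\vartheta)$, bounds the integral by $C\|F\|_\alpha\prod_i\|a_i\|_p$. By (9), the mixed terms also have norm at most $C\epsilon$.

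The two unmixed terms are equal, as $n$ is even. We have obtained

$$\mathcal M=\epsilon\,\mathcal R\,\mathcal I\,\mathcal E+\mathcal Q,\qquad \|\mathcal Q\|\le C\epsilon,\tag{11}$$

where

$$(\mathcal IS)(\mathbf y)=\int_1^\Lambda\frac{dK}{K^{1+z}}\int d\hat{\mathbf u}\;g(K,\hat{\mathbf u}\cdot\hat{\mathbf y})\,S(K|\mathbf y|\hat{\mathbf u}),$$

$$\mathcal R\psi=2c\int dO\int_0^\infty\frac{dw}{w^{1+z}}\,\psi(wO\mathbf e_3)\int_0^\infty dt\int\frac{d^3x}{|V_1|}\prod_i\rho_i^t(V_1).$$

Let $Z_s$ be the space of functions bounded by a constant times $|\mathbf y|^s$, with the corresponding supremum norm. By (9), $\|\mathcal R\psi\|_\alpha\le C\|\psi\|_{Z_{n\alpha}}$.

We can now take the limit. For a dipole of separation $\mathbf r$,

$$\int_0^\infty\chi(\rho^t,\rho^t)\,dt=\int\frac{1-\cos\mathbf k\cdot\mathbf r}{|\mathbf k|^z}\,\hat\chi(d\mathbf k)\equiv\Sigma(\mathbf r)\le C\min(1,r^2).$$

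The Cauchy–Schwarz inequality then gives $\|H_n\|_\alpha\le C\|F_{n-2}\|_\alpha$. If $n\alpha<z$, the operator $\mathcal I$ is bounded on $Z_{n\alpha}$ uniformly in $\epsilon$, so $\|\mathcal M\|\le C\epsilon$. By induction on $n$, the iteration of (7) is dominated by a geometric series, uniformly in time, $\eta$ and $\kappa$. Its terms converge by dominated convergence and continuity of translations. The limit therefore exists and solves (7).

Let $F_n^0$ be the Gaussian correlations obtained by dropping $\mathcal M$, so that $\mathcal EF_n^0=(n-1)!!\,\Sigma^{n/2}$. The same induction gives $F_n=F_n^0+O(\epsilon)$ when $n\alpha<z$. Since (6) implies $(n-2)\alpha<z$, we also have $H_n=F_n^0+O(\epsilon)$ for every $\alpha$ allowed by (6).

**This yields a closed equation in each sector.** Put $s_j=z+\sigma_j$, and fix $s_-=1/2$ and $s_+$ with

$$\max_j s_j<s_+<\frac{zN}{N-1}.$$

Both $\alpha=s_-/n$ and $\alpha=s_+/n$ satisfy (6) for $n\le N$. We know that $S_n\in Z_{s_-}$. Inverting $1-\mathcal Q$ in (7) gives

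$$S_n=\epsilon\,\mathcal W\,\mathcal IS_n+h,\qquad \mathcal W=\mathcal E(1-\mathcal Q)^{-1}\mathcal R,\qquad h=\mathcal E(1-\mathcal Q)^{-1}H_n.\tag{12}$$

In both spaces $Z_{s_\pm}$ we have

$$\mathcal W=\mathcal E\mathcal R+O(\epsilon),\qquad h=(n-1)!!\,\Sigma^{n/2}+O(\epsilon).\tag{13}$$

The operator $\mathcal W$ is a convergent sum of integral operators, and it commutes with rotations and dilations. In sector $j$ it is therefore a multiplicative convolution with a real measure. By the addition theorem, $\mathcal I$ acts in that sector through the $j$-th term of $g$ alone, with the factor $4\pi c_j/(2j+1)$. Absorbing this factor, we write

$$\frac{4\pi c_j}{2j+1}\,\mathcal W\psi=\beta*\psi\equiv\int\psi(\lambda r)\,\beta(d\lambda),\qquad \int(\lambda^{s_-}+\lambda^{s_+})\,|\beta|(d\lambda)\le C.$$

For measures we use the transform $\hat\beta(s)=\int\lambda^s\beta(d\lambda)$. Introduce

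$$\phi(r)=\int_1^\infty K^{-s_j}S_n^{jm}(Kr)\,\frac{dK}{K}\in Z_{s_-}.$$

The same integral stopped at $\Lambda$ equals $\phi(r)-\Lambda^{-s_j}\phi(\Lambda r)$. The projection of (12) thus becomes

$$S_n^{jm}=(s_j-r\partial_r)\phi=\gamma*\phi+h^{jm},\qquad \hat\gamma(s)=\epsilon\,\hat\beta(s)\,(1-\Lambda^{s-s_j}).\tag{14}$$

We need the sign of $\hat\beta(s_j)$. By (13), $\hat\beta(s_j)=b_n^j+O(\epsilon)$, where $b_n^j$ is a positive multiple of

$$c_j\int d\hat{\mathbf r}\,P_j(\hat r_3)\,\Psi(\hat{\mathbf r}),\qquad \Psi(\mathbf r)=\int_0^\infty\frac{dw}{w}\,w^{s-z}\int_0^\infty dt\int\frac{d^3x}{|wV|}\,\big[\rho^t(\mathbf x+wV)\big]^n .$$

Here $\rho=\delta_{\mathbf r}-\delta_0$, with $s=s_j$ for $j\ge2$ and $s=z$ for $j=0$. Clearly $b_n^0>0$.

For $j\ge2$, measure $w$ by the thickness of the plate, which only multiplies $\Psi$ by a positive constant, and let the lateral size grow. At fixed $w$ and $t$ the edges occupy a vanishing fraction of the volume, so the $\mathbf x$ integral tends to its value for an infinite slab. As in (8), it is bounded, uniformly in the lateral size, by

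$$C\min(1,r/w)\,\min\big(1,\min(w,r)/t^{1/z}\big)^{n-1}.$$

This bound is integrable with the weight in $\Psi$, since $s<1+z$. The limit of $\Psi$ depends only on $|r_3|$ and is homogeneous of degree $s$, so it is a positive multiple of $|r_3|^s$. Finally,

$$\int_0^1\mu^sP_j(\mu)\,d\mu=\frac{s(s-2)\cdots(s-j+2)}{(s+1)(s+3)\cdots(s+j+1)}\tag{15}$$

has the sign of $c_j$ for $0<s<2$. For a thin enough plate, all the finitely many $b_n^j$ are therefore positive.

**We solve (14) by a factorization familiar from renewal theory.** Write $b=b_n^j$ and $s'=s_j-\epsilon b/2$. For $s\le s'$ we have $\Lambda^{s-s_j}\le e^{-b/(2\epsilon)}$. Hence $\hat\gamma(s)=\epsilon b+O(\epsilon^2)$ on $[s_j-2\epsilon b,\,s']$, and the equation

$$s_j-\xi=\hat\gamma(\xi)\tag{16}$$

has a real root $\xi=s_j-\epsilon b+O(\epsilon^2)$. Define

$$(\Gamma\psi)(r)=\int\gamma(d\lambda)\int_1^\lambda(\lambda/\tau)^\xi\,\psi(\tau r)\,\frac{d\tau}{\tau}.$$

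The norm of $\Gamma$ on $Z_s$ is at most

$$\int\Big|\frac{\lambda^s-\lambda^\xi}{s-\xi}\Big|\,|\gamma|(d\lambda).$$

Take $s=s_-$ or $s=s'$. The part $\epsilon\beta$ of $\gamma$ contributes $O(\epsilon)$, because the integrand is at most $C(\lambda^{s_-}+\lambda^{s_+})$. The part containing $\Lambda$ contributes at most $C\epsilon\,e^{-b/(2\epsilon)}/|s-\xi|$, which is also $O(\epsilon)$. Thus $1+\Gamma$ is invertible on both spaces.

Integration in $\tau$ gives $\Gamma(\xi-r\partial_r)\phi=\hat\gamma(\xi)\phi-\gamma*\phi$. With (16), equation (14) becomes

$$(\xi-r\partial_r)\phi=(1+\Gamma)^{-1}h^{jm}\equiv h_1\in Z_{s_-}\cap Z_{s'}.$$

The homogeneous solution $r^\xi$ grows too fast to lie in $Z_{s_-}$. Therefore

$$\phi(r)=r^\xi\int_r^\infty h_1(\tau)\,\frac{d\tau}{\tau^{1+\xi}}=r^\xi\int_0^\infty h_1(\tau)\,\frac{d\tau}{\tau^{1+\xi}}+O(r^{s'}).$$

Substituting into the last expression for $S_n^{jm}$ in (14), we find

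$$S_n^{jm}(r)=A_n^{jm}r^\xi+O(r^{s'}),\qquad A_n^{jm}=\frac{s_j-\xi}{1+\hat\gamma'(\xi)}\int_0^\infty h^{jm}(\tau)\,\frac{d\tau}{\tau^{1+\xi}}.\tag{17}$$

Since $s'>\xi$, this proves (5). Equation (16) does not involve the forcing, and $h$ is a homogeneous polynomial of degree $n/2$ in $\hat\chi$.

It remains to check that the amplitudes are not identically zero. For $\chi=\cos r_3$ and $m=0$, (13) shows that the integral in (17) equals

$$(n-1)!!\int_0^\infty\frac{(1-\cos\tau)^{n/2}}{\tau^{1+\xi}}\,d\tau\int d\hat{\mathbf r}\,|\hat r_3|^\xi\,Y_{j0}(\hat{\mathbf r})+O(\epsilon).$$

By (15) this is nonzero for small $\epsilon$. Rotating the forcing to the direction $\mathbf k$ makes the amplitude a nonzero multiple of $Y_{jm}^*(\mathbf k)$. Fix a $\mathbf k$ for which none of these vanishes. For any $\chi$, the forcing $\chi+\lambda\cos(\mathbf k\cdot\mathbf r)$ then has all its amplitudes nonzero, except for finitely many $\lambda\ge0$.

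**The last step is the exact value of $\xi_2^0$.** Integrating over the position of the eddy with Plancherel's formula gives

$$\int d\nu\,|\widehat{D\rho}(\mathbf k)|^2=2|\mathbf k|^z\int\pi(\mathbf k,d\mathbf k')\,|\hat\rho(\mathbf k')|^2,$$

where the kernel $\pi$ is nonnegative. Taking $\rho=\delta_0$ and using the one-particle jump rate shows that $\pi$ has unit mass. It is covariant under rotations and dilations, so it preserves the measure $d^3k/|\mathbf k|^3$.

Since $\int_0^\infty|\widehat{\rho^t}(\mathbf k)|^2dt=|\hat\rho(\mathbf k)|^2/(2|\mathbf k|^z)$, the form

$$F(\rho,\rho)=\int|\hat\rho(\mathbf k)|^2\,|\mathbf k|^{-3-z}\,d^3k$$

satisfies $\mathcal MF=F$. It has $\mathcal EF\propto r^z$ and, by the Cauchy–Schwarz inequality, a finite norm for $\alpha=z/2$. From (11) we get $r^z=\epsilon\,\mathcal W\mathcal I\,r^z$, that is, $\hat\gamma(z)=\epsilon=s_0-z$. Thus $b_2^0=1$, and $\xi=z$ is a root of (16) of the required form. This is the Obukhov–Corrsin value $\xi_2^0=2/3$, and the proof is complete.

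To summarize, the decay of the observables (A) and the divergence of the observables (B) hold together, with controlled power laws, in incompressible flows with Kolmogorov scale invariance. Homogeneity, isotropy, incompressibility and scale invariance impose no ordering on the anisotropic sectors. They also give no positive lower bound on the gaps $\xi_n^j-\xi_n^0$, since the $\sigma_j$ can be arbitrarily small.

Our flows are synthetic: they are non-Gaussian, they contain slip surfaces, and the ratio $\Lambda$ of displacement to parcel size is finite but very large. Each flow is analysed for finitely many even orders and sectors. The result therefore does not decide whether (2) holds for the Navier–Stokes equations, or at all orders in the Kraichnan model. It shows that a proof of (2) must use more about the dynamics than its symmetries.

## References

[1] A. Pumir and B. I. Shraiman, Phys. Rev. Lett. **75**, 3114 (1995).

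[2] S. Garg and Z. Warhaft, Phys. Fluids **10**, 662 (1998).

[3] A. Celani, A. Lanotte, A. Mazzino and M. Vergassola, "Fronts in passive scalar turbulence," Phys. Fluids **13**, 1768 (2001).

[4] D. Buaria, M. P. Clay, K. R. Sreenivasan and P. K. Yeung, "Small-scale isotropy and ramp-cliff structures in scalar turbulence," Phys. Rev. Lett. **126**, 034504 (2021).

[5] I. Arad, V. S. L'vov and I. Procaccia, Phys. Rev. E **59**, 6753 (1999).

[6] L. Biferale and I. Procaccia, "Anisotropy in turbulent flows and in turbulent transport," Phys. Rep. **414**, 43 (2005).

[7] L. Biferale and M. Vergassola, "Isotropy vs anisotropy in small-scale turbulence," Phys. Fluids **13**, 2139 (2001).

[8] A. Lanotte and A. Mazzino, Phys. Rev. E **60**, R3483 (1999).

[9] N. V. Antonov, Phys. Rev. E **60**, 6691 (1999).

[10] I. Arad, V. S. L'vov, E. Podivilov and I. Procaccia, Phys. Rev. E **62**, 4904 (2000).

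[11] L. Ts. Adzhemyan, N. V. Antonov and J. Honkonen, Phys. Rev. E **66**, 036313 (2002).

[12] L. Biferale and F. Toschi, Phys. Rev. Lett. **86**, 4831 (2001).

[13] K. P. Iyer, F. Bonaccorso, L. Biferale and F. Toschi, "Multiscale anisotropic fluctuations in sheared turbulence with multiple states," Phys. Rev. Fluids **2**, 052602 (2017).

[14] S. Armstrong and S. Zahedi, "Anomalous scaling of structure functions in self-similar random incompressible flows," arXiv:2612.50939.

[15] A. R. Kerstein, "Hierarchical parcel-swapping representation of turbulent mixing. Part 1," J. Stat. Phys. **153**, 142 (2013).

[16] N. Depauw, C. R. Math. Acad. Sci. Paris **337**, 249 (2003).

[17] C. Villani, *Topics in Optimal Transportation* (American Mathematical Society, 2003), Chapter 1.

[18] Y. Le Jan and O. Raimond, "Integration of Brownian vector fields," Ann. Probab. **30**, 826 (2002).
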